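\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand*{\emp}{\widehat{M}}
\newcommand*{\indemp}{\widehat{\mathcal{M}}}
\newcommand*{\Prob}{\mathbb{P}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\e}{\mathsf{e}}
\newcommand*{\En}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A short proof of the entropy phase transition\\ for branching random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brieussel, Kaiser, Kl\"otzer and Sava-Huss showed that the empirical distributions of a
supercritical branching random walk on a countable group have asymptotic entropy
$\min\{\log\rho,h\}$, where $\rho$ is the mean offspring number and $h$ is the Avez entropy of
the step distribution. We give a short proof under the same hypotheses. Resampling one step only
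translates a part of the population, so on every tree the empirical entropy is concentrated around
its mean, and this mean can be estimated by Jensen's inequality. The argument discards no particles
and treats both phases at once.
\end{abstract}

\section{Introduction}

Let $G$ be a countable group, $\mu$ a probability measure on $G$, and $\pi$ a probability measure
on $\mathbb{N}_0$ with mean $\rho$. The branching random walk $\mathrm{BRW}(G,\pi,\mu)$ starts
with one particle at the identity. Each particle is replaced by a $\pi$-distributed number of
children, each child moves by a $\mu$-distributed increment, and all these choices are independent.
The empirical distribution $\emp_n$ assigns to $x\in G$ the proportion of generation $n$ located
at $x$.

The behaviour of this process changes at several values of $\rho$. Survival becomes possible above
$\rho=1$. Benjamini-Peres \cite{BP94} related recurrence to the inverse spectral radius of $\mu$,
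and Hueter-Lalley \cite{HL00} studied the limit set on homogeneous trees up to that threshold.
Convergence of $\emp_n$ to a random boundary measure was proved by Candellero-Hutchcroft
\cite{CH23} and Kaimanovich-Woess \cite{KW23}.

For a single random walk, the growth of the Shannon entropy $H$ is measured by the Avez entropy
$h=\lim_n H(\mu^{*n})/n$; see \cite{Ave72,Der80,KV83}. Kaimanovich-Woess \cite[Section 6.3]{KW23}
asked about the corresponding limit for $\emp_n$. The answer is the following theorem of
Brieussel-Kaiser-Kl\"otzer-Sava-Huss \cite[Theorem 1]{BKKS26}. The purpose of this note is to
simplify its proof, which is the only earlier one known to us.

\begin{theorem}[Branching random walks]\label{thm:brw}
Suppose that $H(\mu)<\infty$, $\rho>1$, $\pi(0)=0$ and $\sum_k k^2\pi(k)<\infty$. Then, with
probability one,
\[
\lim_{n\to\infty}\frac{H(\emp_n)}{n}=\min\{\log\rho,\,h\}.
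\]
Thus the limit is $\log\rho$ in the small-$\rho$ regime $\rho\le\e^{h}$, and it is $h$ in the
large-$\rho$ regime $\rho>\e^{h}$.
\end{theorem}

The companion result \cite[Theorem 2]{BKKS26}, which has a separate proof there, follows from the
same lemmas with a different tree.

\begin{theorem}[Independent random walks]\label{thm:ind}
Suppose that $H(\mu)<\infty$, and let $N_n$ be positive integers with $N_n^{1/n}\to\rho>1$. For each
$n$, let $\indemp_n$ be the empirical distribution of $N_n$ independent samples from $\mu^{*n}$.
Then $H(\indemp_n)/n\to\min\{\log\rho,h\}$ with probability one.
\end{theorem}

\paragraph{Proof ideas.}
The proof in \cite{BKKS26} restricts the population to an entropic tube, consisting of the
particles whose whole lineage obeys Shannon's theorem up to a prescribed error. A submartingale
controls the discarded particles, a second moment bound on occupation numbers controls the
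overcrowded sites in each regime, and the restriction is removed by a further passage to the limit.

We replace this construction by one observation. Changing the step of a particle translates all of
its descendants by the same group element, and entropy is translation invariant. If these
descendants form a proportion $p$ of generation $n$, then $H(\emp_n)$ changes by at most
$2\sqrt p$. The proportions add up to one in each generation, so McDiarmid's inequality shows that
$H(\emp_n)$ stays within $O(\sqrt n)$ of its mean, whatever the tree. It remains to estimate that
mean. Here an atypical lineage needs no special treatment: it multiplies a collision probability by
some factor, and only the expected \emph{logarithm} of this factor enters the entropy. That
expectation is $o(n)$ by Shannon's theorem for one random walk.

\begin{remark}
From \cite[Lemma 8]{BKKS26} we keep the idea of sorting pairs of particles by their last common
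ancestor and controlling their collisions through Shannon's theorem. The standard mixture inequality
and the two upper bounds on the entropy also appear in \cite[Section 3]{BKKS26}. We prove all of
these here in the form needed. Antos-Kontoyiannis \cite{AK01} applied bounded differences to the
empirical entropy of i.i.d.\ samples, and Shriver \cite{Shr19} proved concentration bounds for
tree-indexed Markov chains in which vertices are weighted by their descendants. The quantity $\En_n$
below is a tree energy of the kind used by Lyons \cite{Lyo92}. We do not reprove the finer statements
on cluster sizes in \cite[Theorems 3 and 4]{BKKS26}, which our argument does not need.
\end{remark}

\textbf{Structure of the paper.} Section \ref{sec:prelim} fixes notation and states the three
classical theorems that we use. Section \ref{sec:aux} treats the entropy on a deterministic tree.
Theorems \ref{thm:ind} and \ref{thm:brw} are deduced, independently of each other, in Sections
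\ref{sec:ind} and \ref{sec:brw}. Some comments close the paper.

\section{Preliminaries}\label{sec:prelim}

\textbf{Random walks and entropy.} For a probability measure $\nu$ on $G$, put
$H(\nu)=-\sum_x\nu(x)\log\nu(x)$. The translate $g\nu$, given by $(g\nu)(x)=\nu(g^{-1}x)$, has the
same entropy as $\nu$. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\mu$. If $H(\mu)<\infty$, then
$h<\infty$, and Shannon's theorem (\cite{Der80}, \cite[Theorem 2.1]{KV83}) says that
$-\frac1j\log\mu^{*j}(\xi_1\cdots\xi_j)\to h$ almost surely. The opposite group has the same
convolution powers of $\mu$, so the theorem also gives
\begin{equation}\label{eq:shannon}
-\frac1j\log\mu^{*j}(\xi_j\cdots\xi_1)\longrightarrow h\qquad\text{almost surely}.
\end{equation}

\textbf{Galton-Watson trees.} For a locally finite rooted tree $\T$, let $\T_n$ be its $n$-th
generation and $Z_n=\#\T_n$. We write $|v|$ for the generation of $v$, and $v_k$ for its ancestor in
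generation $k\le|v|$, with $v_{|v|}=v$. For $v,w\in\T_n$, let $d(v,w)$ be the least $j$ such that
$v_{n-j}=w_{n-j}$. If $\T$ is a Galton-Watson tree with $\rho>1$, $\pi(0)=0$ and
$\sum_k\pi(k)k\log k<\infty$, then the Kesten-Stigum theorem \cite{KS66} gives
\begin{equation}\label{eq:KS}
Z_n/\rho^n\longrightarrow W\in(0,\infty)\qquad\text{almost surely}.
\end{equation}

\textbf{Branching random walks and empirical distributions.} Given $\T$, attach i.i.d.\ steps
$\zeta_u$ with law $\mu$ to the vertices other than the root, and set
\[
X_v=\zeta_{v_1}\zeta_{v_2}\cdots\zeta_{v_{|v|}},\qquad
\emp_n=\frac1{Z_n}\sum_{v\in\T_n}\delta_{X_v}.
\]
When $\T$ is the Galton-Watson tree of $\pi$, this is $\mathrm{BRW}(G,\pi,\mu)$.

\textbf{Bounded differences.} Let $F$ be a function of finitely many independent random variables,
and suppose that changing only the $i$-th variable changes $F$ by at most $c_i$. McDiarmid's
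inequality \cite[Lemma 1.2]{McD89} states that
\begin{equation}\label{eq:mcd}
\Prob\big(|F-\E F|\ge t\big)\le 2\exp\Big(-2t^2\Big/\sum_i c_i^2\Big),\qquad t>0.
\end{equation}

\textbf{Assumptions.} We assume $H(\mu)<\infty$ throughout. The hypotheses on $\pi$ are first used in
Section \ref{sec:brw}. We abbreviate $a=\min\{\log\rho,h\}$.

\section{Auxiliary results}\label{sec:aux}

In this section $\T$ is a \emph{deterministic} tree and $n\ge1$ is such that $Z_n\ge1$. We start with
the entropy of a mixture. Let $\varphi(t)=-t\log t$ and $\eta(p)=\varphi(p)+\varphi(1-p)$.

\begin{lemma}\label{lem:mix}
For finitely supported probability measures $\alpha,\beta$ on $G$ and $p\in[0,1]$,
\[
0\le H\big(p\alpha+(1-p)\beta\big)-pH(\alpha)-(1-p)H(\beta)\le\eta(p)\le2\sqrt p.
\]
\end{lemma}

\begin{proof}
The first inequality is the concavity of $\varphi$. The second follows by summing
$\varphi(s+t)\le\varphi(s)+\varphi(t)$ over $x$, with $s=p\alpha(x)$ and $t=(1-p)\beta(x)$. Finally,
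$\log y\le y-1$ gives $\varphi(p)=2p\log p^{-1/2}\le2\sqrt p-2p$ and $\varphi(1-p)\le p$.
\end{proof}

This yields a concentration bound that depends neither on the tree nor on $\mu$.

\begin{lemma}\label{lem:conc}
For all $t>0$ we have
$\Prob\big(|H(\emp_n)-\E H(\emp_n)|\ge t\big)\le2\e^{-t^2/(2n)}$.
\end{lemma}

\begin{proof}
Regard $H(\emp_n)$ as a function of the steps $\zeta_u$ with $1\le|u|\le n$. Fix such a vertex $u$,
and let $p_u$ be the proportion of $v\in\T_n$ with $v_{|u|}=u$. Let $\alpha$ be the empirical
distribution of the relative positions $X_u^{-1}X_v$ of these particles, and $\beta$ that of the
positions of the other particles in $\T_n$. (For an empty set of particles, take any fixed point
mass.) Then
\[
\emp_n=p_u\,(X_u\alpha)+(1-p_u)\beta,
\]
and neither $\alpha$ nor $\beta$ depends on $\zeta_u$. Since $H(X_u\alpha)=H(\alpha)$, Lemma
\ref{lem:mix} places $H(\emp_n)$ in an interval of length $2\sqrt{p_u}$ that does not depend on
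$\zeta_u$. Hence \eqref{eq:mcd} applies with $c_u=2\sqrt{p_u}$. In each of the generations
$1,\dots,n$ the $p_u$ sum to one, so $\sum_u c_u^2=4n$.
\end{proof}

Next we estimate the mean, in terms of the energy
\[
\En_n=\frac1{Z_n^2}\sum_{v,w\in\T_n}\e^{-h\,d(v,w)}.
\]

\begin{lemma}\label{lem:mean}
There is a sequence $\Delta_n=o(n)$, depending only on $\mu$, such that
\[
-\log\En_n-\Delta_n\ \le\ \E H(\emp_n)\ \le\ \min\{\log Z_n,\,H(\mu^{*n})\}.
\]
\end{lemma}

\begin{proof}
The measure $\emp_n$ has at most $Z_n$ atoms, and its expectation is $\mu^{*n}$. Together with the
concavity of $\varphi$, this gives the upper bound.

For the lower bound, fix $v\in\T_n$ and put
\[
R_v=\max_{0\le j\le n}\ \e^{hj}\,\mu^{*j}\big(X_{v_{n-j}}^{-1}X_v\big)\ \in[1,\e^{hn}].
\]
Reading the steps of $v$ backwards, we see that $\log R_v$ has the same law as
\[
D_n=\max_{0\le j\le n}\big(hj+\log\mu^{*j}(\xi_j\cdots\xi_1)\big).
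\]
By \eqref{eq:shannon} the $j$-th term is almost surely $o(j)$, so $D_n/n\to0$ almost surely. As
$0\le D_n/n\le h$, bounded convergence shows that $\Delta_n:=\E D_n=o(n)$.

Let $\mathcal F_v$ be the $\sigma$-algebra generated by $\zeta_{v_1},\dots,\zeta_{v_n}$; it
determines $R_v$. If $w\in\T_n$ and $d(v,w)=j$, then $X_{v_{n-j}}^{-1}X_w$ is the product of $j$ steps
outside the lineage of $v$. It has law $\mu^{*j}$ and is independent of $\mathcal F_v$, so
\[
\Prob(X_w=X_v\mid\mathcal F_v)=\mu^{*j}\big(X_{v_{n-j}}^{-1}X_v\big)\le R_v\,\e^{-h\,d(v,w)}.
\]
Divide by $R_v$, take expectations, and average over $v$ and $w$. This gives
\[
\frac1{Z_n}\sum_{v\in\T_n}\E\bigg[\frac{\emp_n(X_v)}{R_v}\bigg]\le\En_n.
\]
Since $H(\emp_n)=-\frac1{Z_n}\sum_{v\in\T_n}\log\emp_n(X_v)$, Jensen's inequality yields
\[
-\E H(\emp_n)-\Delta_n
=\frac1{Z_n}\sum_{v\in\T_n}\E\bigg[\log\frac{\emp_n(X_v)}{R_v}\bigg]\le\log\En_n.\qedhere
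\]
\end{proof}

\section{Independent random walks}\label{sec:ind}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
The measure $\indemp_n$ has the law of $\emp_n$ for the tree made of $N_n$ paths of length $n$ joined
at the root. For this tree $\En_n\le N_n^{-1}+\e^{-hn}$, so Lemma \ref{lem:mean} gives
$\E H(\indemp_n)/n\to a$. Lemma \ref{lem:conc} with $t=n^{2/3}$ and the Borel-Cantelli lemma turn this
into almost sure convergence.
\end{proof}

\section{Branching random walks}\label{sec:brw}

Now $\T$ is the Galton-Watson tree, and we apply Section \ref{sec:aux} conditionally on $\T$. All that
is left is to bound the energy.

\begin{proof}[Proof of Theorem \ref{thm:brw}]
By Lemma \ref{lem:conc} with $t=n^{2/3}$ and the Borel-Cantelli lemma, almost surely
\[
H(\emp_n)=\E[H(\emp_n)\mid\T]+o(n).
\]
By \eqref{eq:KS} we have $\log Z_n=n\log\rho+O(1)$ almost surely. The upper bound in Lemma
\ref{lem:mean} therefore gives $\limsup_n H(\emp_n)/n\le a$.

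For $1\le j\le n$, a pair $(v,w)\in\T_n^2$ with $d(v,w)=j$ is specified by a vertex of generation
$n-j$, an ordered pair of distinct children of that vertex, and one vertex of $\T_n$ descending from
each of the two children. With $C=\sum_kk^2\pi(k)\ge1$, it follows that
\begin{equation}\label{eq:pairs}
\E\,\#\{(v,w)\in\T_n^2:\ d(v,w)=j\}
=\rho^{n-j}\Big(\sum_kk(k-1)\pi(k)\Big)\rho^{2(j-1)}\le C\rho^{n+j}.
\end{equation}
The bound $C\rho^{n+j}$ also holds for $j=0$, where the expectation is $\rho^n$. Bounding a geometric
sum by its largest term times the number of terms, we obtain
\[
\E\big[Z_n^2\En_n\big]\le C\rho^n\sum_{j=0}^n\big(\rho\,\e^{-h}\big)^j
\le C(n+1)\rho^{2n}\e^{-an}.
\]
By Markov's inequality and the Borel-Cantelli lemma, almost surely
$Z_n^2\En_n\le n^3\rho^{2n}\e^{-an}$ for all large $n$. With \eqref{eq:KS}, this gives
$-\log\En_n\ge an-O(\log n)$. The lower bound in Lemma \ref{lem:mean} now shows that
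$\liminf_nH(\emp_n)/n\ge a$ almost surely.
\end{proof}

\subsection*{Comments and open questions}

\textbf{Extinction.} The hypothesis $\pi(0)=0$ served only to ensure that $W>0$. Without it, $W>0$
holds almost surely on the event of survival \cite{KS66}. Since Section \ref{sec:aux} allows trees
with leaves, the same proof gives Theorem \ref{thm:brw} almost surely on that event.

\textbf{Second order estimates.} The fluctuations of $H(\emp_n)$ are the subject of an open question in
\cite{BKKS26}. Under the hypotheses of Theorem \ref{thm:brw}, the proof of Lemma \ref{lem:conc} shows
that
\[
H(\emp_n)-\E[H(\emp_n)\mid\T],\qquad n\ge1,
\]
is tight, with no normalization. Indeed, one may take $c_u=\eta(p_u)\le4p_u^{3/4}$ in that proof. By
Cauchy-Schwarz, $\sum_{|u|=k}p_u^{3/2}\le(\sum_{|u|=k}p_u^2)^{1/2}$. Moreover,
$Z_n^2\sum_{|u|=k}p_u^2$ counts the pairs with $d(v,w)\le n-k$, so by \eqref{eq:pairs} its mean is
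$O(\rho^{2n-k})$. Hence
\[
\E\Big[\frac{Z_n}{\rho^n}\sum_uc_u^2\Big]=O\Big(\sum_{k\ge1}\rho^{-k/2}\Big)=O(1).
\]
By \eqref{eq:KS} the sums $\sum_uc_u^2$ are tight, and the claim follows from \eqref{eq:mcd}, applied
conditionally on $\T$.

\textbf{Question.} What is the order of $\E[H(\emp_n)\mid\T]-an$, in particular at $\rho=\e^h$?

\begin{thebibliography}{BKKS26}

\bibitem[AK01]{AK01} A.~Antos and I.~Kontoyiannis. Convergence properties of functional estimates for
discrete distributions. \emph{Random Structures Algorithms} 19 (2001), 163--193.

\bibitem[Ave72]{Ave72} A.~Avez. Entropie des groupes de type fini. \emph{C. R. Acad. Sci. Paris
S\'er. A} 275 (1972), 1363--1366.

\bibitem[BKKS26]{BKKS26} J.~Brieussel, R.~Kaiser, M.~Kl\"otzer and E.~Sava-Huss. Phase transition for
the asymptotic entropy of branching random walks on groups. arXiv:2607.20097, 2026.

\bibitem[BP94]{BP94} I.~Benjamini and Y.~Peres. Markov chains indexed by trees. \emph{Ann. Probab.}
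22 (1994), 219--243.

\bibitem[CH23]{CH23} E.~Candellero and T.~Hutchcroft. On the boundary at infinity for branching random
walk. \emph{Electron. Commun. Probab.} 28 (2023).

\bibitem[Der80]{Der80} Y.~Derriennic. Quelques applications du th\'eor\`eme ergodique sous-additif.
\emph{Ast\'erisque} 74 (1980), 183--201.

\bibitem[HL00]{HL00} I.~Hueter and S.~P. Lalley. Anisotropic branching random walks on homogeneous
trees. \emph{Probab. Theory Related Fields} 116 (2000), 57--88.

\bibitem[KS66]{KS66} H.~Kesten and B.~P. Stigum. A limit theorem for multidimensional Galton-Watson
processes. \emph{Ann. Math. Statist.} 37 (1966), 1211--1223.

\bibitem[KV83]{KV83} V.~A. Kaimanovich and A.~M. Vershik. Random walks on discrete groups: boundary and
entropy. \emph{Ann. Probab.} 11 (1983), 457--490.

\bibitem[KW23]{KW23} V.~A. Kaimanovich and W.~Woess. Limit distributions of branching Markov chains.
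\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023), 1951--1983.

\bibitem[Lyo92]{Lyo92} R.~Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.}
20 (1992), 2043--2088.

\bibitem[McD89]{McD89} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in
Combinatorics, 1989}, London Math. Soc. Lecture Note Ser. 141, 148--188. Cambridge Univ. Press, 1989.

\bibitem[Shr19]{Shr19} C.~Shriver. Concentration of broadcast models on trees. arXiv:1908.08121, 2019.

\end{thebibliography}

\end{document}
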